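\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\con}{{}^\frown}
\newcommand{\res}{\restriction}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\coll}{\mathrm{Col}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\suc}{\mathrm{Suc}}
\newcommand{\FA}{\textsf{FA}}

\begin{document}

\title{Binary splitting, weak guessing, and singular cardinals}
\author{Claude}
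\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Martin's maximum implies, for every regular $\theta > \aleph_\omega$, the existence of stationarily many indestructibly weakly guessing models in $P_{\omega_2}(H(\theta))$ which have uniform cofinality $\omega_1$ and are not internally unbounded, and that \textsf{PFA} does not. The proof uses a Namba forcing which, in \textsf{ZFC}, has the weak $\lambda$-approximation property for all regular uncountable $\lambda$. We also show that \textsf{wIGMP} does not imply \textsf{GMP}, and is even consistent with the failure of \textsf{SCH}. On the other hand, \textsf{SCH} follows if there are stationarily many internally unbounded weakly guessing models. These results answer three questions of Cox and Krueger.
\end{abstract}

\maketitle

Guessing models were isolated by Viale and Weiss \cite{vialeweiss}. The principle \textsf{GMP}, which asserts that they exist in abundance, follows from \textsf{PFA} and makes $\omega_2$ behave like a supercompact cardinal. Viale \cite{viale} derived the singular cardinal hypothesis (\textsf{SCH}) from guessing models which are also internally unbounded. Krueger \cite{krueger} later proved that a guessing model covers each of its bounded countable subsets, so that \textsf{GMP} implies \textsf{SCH}. The latter result was found independently by Hachtman.

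Cox and Krueger \cite{ck} introduced weakly guessing models, which are only required to guess functions whose initial segments lie in the model. The associated principles \textsf{wGMP} and \textsf{wIGMP} retain many consequences of \textsf{GMP}, such as the failure of squares. Starting from a supercompact cardinal and infinitely many larger measurable cardinals, they built a model with stationarily many indestructibly weakly guessing $N \in P_{\omega_2}(H(\aleph_{\omega+1}))$ which have uniform cofinality $\omega_1$ and are not internally unbounded.

They asked whether Martin's maximum (\textsf{MM}) alone provides such models. Levine \cite{levine} gave a partial answer: \textsf{MM} yields indestructibly weakly \emph{$\omega_1$-guessing} models which are not internally unbounded. His models meet $\omega_2$ in an ordinal of countable cofinality, so they are not weakly $\omega_2$-guessing. We give a full answer, which also removes the restriction to $H(\aleph_{\omega+1})$.

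\begin{maintheorem}
Assume \textsf{MM}, and let $\theta > \aleph_\omega$ be regular. Then there are stationarily many $N \in P_{\omega_2}(H(\theta))$ such that $N$ is indestructibly weakly guessing, $N$ has uniform cofinality $\omega_1$, and some countable subset of $N \cap \aleph_\omega$ is contained in no countable member of $N$.
\end{maintheorem}

In particular, the theorem of Cox and Krueger needs no measurable cardinals above the supercompact. The cardinal $\aleph_\omega$ cannot be lowered (Lemma \ref{small}), and \textsf{MM} cannot be replaced by \textsf{PFA} (Theorem \ref{pfa}).

The Main Theorem leaves open the possibility that weak guessing always coexists with guessing. Cox and Krueger asked whether \textsf{wGMP} implies \textsf{GMP}, and whether \textsf{wIGMP} implies \textsf{IGMP}; see also \cite[Problems 7.7 and 7.8]{survey}. Both answers are negative. From one supercompact cardinal we obtain a model of \textsf{wIGMP} in which, on a club, \emph{no} weakly guessing model is internally unbounded (Theorem \ref{nogmp}). The original purpose of \cite{ck} was to work towards separating guessing from \textsf{SCH}. For weak guessing we achieve this: relative to infinitely many supercompact cardinals, \textsf{wIGMP} is consistent with the failure of \textsf{SCH} (Theorem \ref{sch}). Covering is exactly what is missing, since stationarily many internally unbounded weakly guessing models give back \textsf{GMP}, and hence \textsf{SCH} (Corollary \ref{equiv}). This settles the first three questions of \cite{ck}. The remaining two were answered in \cite{krueger} and \cite{levine}.

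\bigskip

The paper is organized as follows. Section 1 collects definitions and quoted results. Section 2 shows that weak guessing and covering together imply guessing. Section 3 introduces our Namba forcing, and Section 4 proves the Main Theorem. Section 5 uses indexed squares to construct the model of \textsf{wIGMP} without \textsf{GMP} and the model of \textsf{PFA}. Section 6 deals with the failure of \textsf{SCH}.

\section{Background}

Throughout, $\theta$ and $\chi$ denote regular cardinals greater than $\omega_1$. A \emph{model in $H(\theta)$} is a set $N \prec H(\theta)$ with $|N| = \omega_1$ and $\omega_1 \subseteq N$. It is \emph{internally unbounded} if each of its countable subsets is contained in a countable member of $N$. It has \emph{uniform cofinality $\omega_1$} if $\cf(\sup(N \cap \lambda)) = \omega_1$ for every regular uncountable $\lambda \in N \cup \{\theta\}$. It is \emph{guessing} if for every bounded $d \subseteq N \cap \theta$ such that $d \cap b \in N$ for all countable $b \in N$, there is $d' \in N$ with $d' \cap N = d$.

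\begin{definition}[\cite{ck}]
Let $N \prec H(\theta)$, and let $\lambda \in N$ be regular and uncountable. Then $N$ is \emph{weakly $\lambda$-guessing} if every $f : \sup(N \cap \lambda) \to On$ with cofinally many initial segments in $N$ extends to a function in $N$ with domain $\lambda$. It is \emph{weakly guessing} if this holds for all such $\lambda$. A model is \emph{indestructibly weakly guessing} if it is weakly guessing in every $\omega_1$-preserving generic extension.
\end{definition}

The principles \textsf{GMP}, \textsf{wGMP}, and \textsf{wIGMP} state that for every regular $\theta \ge \omega_2$, stationarily many models in $H(\theta)$ are guessing, weakly guessing, and indestructibly weakly guessing, respectively. The indestructible form of \textsf{GMP} is called \textsf{IGMP}.

\begin{lemma}[{\cite[Lemmas 1.2 and 3.2]{ck}}]\label{cof}
If $N$ is a weakly guessing model and $\lambda \in N$ is regular and uncountable, then $\cf(\sup(N \cap \lambda)) = \omega_1$, and $N \cap \lambda$ contains its limit points of countable cofinality.
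\end{lemma}

\begin{lemma}\label{proj}
Let $N$ be an (indestructibly) weakly guessing model in $H(\chi)$ with $\theta \in N$. Then $N \cap H(\theta)$ is an (indestructibly) weakly guessing model in $H(\theta)$ with uniform cofinality $\omega_1$.
\end{lemma}

\begin{proof}
Suppose that $g \in N$ has domain $\lambda < \theta$ and extends a function on $\sup(N \cap \lambda)$ with cofinally many initial segments in $N \cap H(\theta)$. By elementarity $g$ maps into $\theta$, so $g \in H(\theta)$. The last assertion follows from Lemma \ref{cof}.
\end{proof}

\begin{lemma}\label{small}
Let $N$ be a weakly guessing model, and let $z \in N$ have size less than $\aleph_\omega$. Then every countable subset of $N \cap z$ is contained in a countable member of $N$.
\end{lemma}

\begin{proof}
Use induction on $|z|$. We may assume that $z = \omega_{n+1}$. By Lemma \ref{cof}, a countable subset of $N \cap z$ is contained in some $\beta \in N \cap z$, and $|\beta| \le \omega_n$.
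\end{proof}

A forcing poset has the \emph{weak $\lambda$-approximation property} if it adds no new function $f : \lambda \to On$ whose proper initial segments all lie in the ground model.

\begin{thm}[Hamkins \cite{hamkins}; see {\cite[Lemma 3.4 and Theorem 7.3]{ck}}]\label{hamkins}
For any uncountable ordinal $\gamma$, the poset $\add(\omega) * \coll(\omega_1,\gamma)$ has the weak $\lambda$-approximation property for every ordinal $\lambda$ of uncountable cofinality.
\end{thm}

We write $\FA(\p)$ if for every $p \in \p$ and every family of $\omega_1$ many dense sets, some filter containing $p$ meets all of them. A filter $J$ on $\p \in N$ is \emph{$N$-generic} if $J \cap N$ meets every dense set in $N$. In that case $J \cap N$ is directed. Moreover, $J$ \emph{interprets} each name in $N$ for an element of $V$ as an element of $N$, namely the value decided by a condition in $J \cap N$.

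\begin{thm}[Woodin \cite{woodin}]\label{woodin}
Assume $\FA(\p)$, and let $p \in \p \in H(\chi)$. Then for stationarily many models $N$ in $H(\chi)$ there is an $N$-generic filter containing $p$.
\end{thm}

\begin{thm}[Cox--Krueger {\cite[Proposition 5.4]{ck}}]\label{seal}
Let $\lambda \ge \omega_2$ be regular. Suppose that $\p$ collapses $2^\lambda$ to have size $\omega_1$, and has the weak $\kappa$-approximation property for all regular uncountable $\kappa < \lambda$. Then there is a $\p$-name $\dot\q$ for a c.c.c.\ poset such that for all large $\chi$ and club many models $N$ in $H(\chi)$, if there is an $N$-generic filter on $\p * \dot\q$, then $N \cap H(\lambda)$ is indestructibly weakly guessing.
\end{thm}

\section{Weak guessing and covering}

In this section we show that covering is the only difference between guessing and weak guessing.

\begin{thm}\label{cover}
Let $N$ be an internally unbounded weakly guessing model in $H(\theta)$, and let $\lambda \in N$ be a cardinal with $2^\lambda < \theta$. Suppose that $d \subseteq N \cap \lambda$, and that $d \cap b \in N$ for all countable $b \in N$. Then $d = d' \cap N$ for some $d' \in N$.
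\end{thm}

\begin{proof}
By induction on $\alpha \in N \cap (\lambda+1)$, we find $d_\alpha \in N \cap P(\alpha)$ with $d_\alpha \cap N = d \cap \alpha$. By elementarity these sets are unique and cohere. The zero and successor cases are trivial. So let $\alpha$ be a limit ordinal, let $\kappa := \cf(\alpha)$, and let $\langle \alpha_i : i < \kappa \rangle \in N$ be increasing and cofinal in $\alpha$.

Suppose that $\kappa = \omega$. Choose a countable $X \subseteq P(\lambda)$ in $N$ which contains every $d_{\alpha_i}$. Choose a countable $b \subseteq \lambda$ in $N$ on which any two members of $X$ differ. Then $d_{\alpha_i}$ is the unique $y \in X$ with $y \cap b = d \cap b \cap \alpha_i$. Since $d \cap b \in N$, the sequence $\langle d_{\alpha_i} : i < \omega \rangle$ is in $N$, and its union is as required.

Suppose that $\kappa > \omega$. Fix an injection $c : P(\lambda) \to On$ in $N$. For $j < \sup(N \cap \kappa)$, let $f(j) := c(d_{\alpha_i} \cap \alpha_j)$, where $i$ is any member of $N \cap \kappa$ above $j$. Then $f \res i \in N$ for all $i \in N \cap \kappa$. Let $g \in N$ extend $f$ and have domain $\kappa$. By elementarity, $d_\alpha := \bigcup \{ c^{-1}(g(j)) : j < \kappa \}$ is as required.
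\end{proof}

\begin{corollary}\label{equiv}
\textsf{GMP} holds iff for every $\theta$, stationarily many models in $H(\theta)$ are weakly guessing and internally unbounded. In particular, the latter statement implies \textsf{SCH}.
\end{corollary}

\begin{proof}
If $N$ is a guessing model and $H(\theta) \in N$, then $N \cap H(\theta)$ is weakly guessing by \cite[Corollary 3.6]{ck}, and internally unbounded by \cite[Theorem 1.4]{krueger}. Conversely, if $N$ and $\lambda$ are as in Theorem \ref{cover} and $\lambda \ge \omega_2$ is regular, then $N \cap H(\lambda)$ is guessing. Finally, \textsf{GMP} implies \textsf{SCH} by \cite{krueger}.
\end{proof}

\section{Namba forcing with binary splitting}

The Namba forcing of \cite{ck} gets its approximation properties from ideals with highly closed dense sets, which is why measurable cardinals are needed there. Levine \cite{levine} argues instead that an initial segment of a new function would code the generic sequence. We combine this idea with the one behind Theorem \ref{hamkins}, where an initial segment codes a new real. The real is provided by levels of binary splitting, placed between the levels of Namba splitting. This section uses only \textsf{ZFC}.

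For a tree $S$ of finite sequences and $\eta \in S$, let $\suc_S(\eta) := \{ \xi : \eta \con \xi \in S \}$, and let $S_\eta$ be the set of nodes of $S$ comparable with $\eta$. We write $\unlhd$ and $\lhd$ for the initial segment and proper initial segment relations.

Fix a strictly increasing sequence $\langle \kappa_n : n < \omega \rangle$ of regular cardinals with $\kappa_0 \ge \omega_2$. Let $w(2n) := 2$ and $w(2n+1) := \kappa_n$. A node $\eta$ of $S$ is a \emph{splitting node} if $|\suc_S(\eta)| = w(\lh(\eta))$.

\begin{definition}
Let $\p$ consist of the nonempty trees $S$ of finite sequences such that:
\begin{enumerate}
\item $\eta(i) < w(i)$ for all $\eta \in S$ and $i < \lh(\eta)$;
\item every node of $S$ extends both to a splitting node of even length and to a splitting node of odd length.
\end{enumerate}
The order is inclusion.
\end{definition}

Let $\dot s$ name the generic branch. Thus a condition $S$ in the generic filter has $s$ as a branch, and $S_\eta$ is in the filter whenever $\eta \lhd s$.

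\begin{definition}
A \emph{fusion scheme} is a family $\langle (S_\sigma,\eta_\sigma) : \sigma \in \Sigma \rangle$, indexed by a nonempty tree $\Sigma$ of finite sequences, such that for all $\sigma \in \Sigma$:
\begin{enumerate}
\item $S_\sigma \in \p$, and $\eta_\sigma$ is a splitting node of $S_\sigma$ whose length has the same parity as $\lh(\sigma)$;
\item $\suc_\Sigma(\sigma)$ is a subset of $\suc_{S_\sigma}(\eta_\sigma)$ of size $w(\lh(\eta_\sigma))$;
\item $S_{\sigma \con \xi} \le (S_\sigma)_{\eta_\sigma \con \xi}$ for all $\xi \in \suc_\Sigma(\sigma)$.
\end{enumerate}
Its \emph{fusion} is the tree of initial segments of the nodes $\eta_\sigma$.
\end{definition}

\begin{lemma}\label{fusion}
Let $T$ be the fusion of such a scheme. Then $T \in \p$, and the nodes of $T$ with more than one successor are exactly the nodes $\eta_\sigma$. Also $T \le S_\emptyset$, and $T_{\eta_\sigma \con \xi} \le S_{\sigma \con \xi}$ for $\xi \in \suc_\Sigma(\sigma)$. Finally, $T$ forces that for each $n$ there is exactly one $\sigma$ of length $n$ with $\eta_\sigma \lhd \dot s$, and that $S_\sigma$ is in the generic filter for this $\sigma$.
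\end{lemma}

\begin{proof}
By (3), $\eta_\sigma \con \xi \unlhd \eta_{\sigma \con \xi}$. So $T$ is obtained from $\Sigma$ by inserting finite segments without branching, and $\suc_T(\eta_\sigma) = \suc_\Sigma(\sigma)$. Hence $T \in \p$ by (1) and (2). Each node of $T_{\eta_\sigma}$ is an initial segment of some $\eta_\tau$ with $\sigma \unlhd \tau$, and $\eta_\tau \in S_\tau \subseteq S_\sigma$. Thus $T_{\eta_\sigma} \le S_\sigma$. The remaining assertions follow, since $T = T_{\eta_\emptyset}$ and $T_{\eta_\sigma \con \xi} = T_{\eta_{\sigma \con \xi}}$.
\end{proof}

The next lemma adapts the usual game argument for Namba forcing; compare \cite[Chapter XI]{shelah} and \cite{cm}.

\begin{lemma}\label{game}
Let $\lambda$ be regular and uncountable, and suppose that $S \Vdash \dot f : \lambda \to \lambda$. Then for club many $\delta < \lambda$ and every nonempty countable $a \subseteq \delta$, some $T \le S$ forces that $\dot f[a] \subseteq \delta$.
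\end{lemma}

\begin{proof}
There is at most one $k$ with $w(k) = \lambda$. Replacing $S$ by $S_\eta$ for a long node $\eta$, we may assume that $S$ does not split at this level.

For $0 < \delta < \lambda$, consider the following game $\mathcal G_\delta$. Let $R_0 := S$. Round $n$ has four moves.
\begin{itemize}
\item Player I plays $\beta_n < \delta$.
\item Player II plays $S_n \le R_n$ forcing $\dot f(\beta_n) < \delta$, and a splitting node $\eta_n$ of $S_n$ whose length has the parity of $n$.
\item Player I plays $Z_n \subseteq \suc_{S_n}(\eta_n)$ with $|Z_n| < w(\lh(\eta_n))$.
\item Player II plays $\xi_n \in \suc_{S_n}(\eta_n) \setminus Z_n$.
\end{itemize}
We then set $R_{n+1} := (S_n)_{\eta_n \con \xi_n}$. Player II wins if she is never stuck. The game is closed, and so it is determined.

Suppose for a contradiction that I has a winning strategy $\tau_\delta$ for all $\delta$ in a stationary set $E$. Choose $M \prec H(\chi)$ of size less than $\lambda$ which contains $\p$, $S$, $\dot f$, and $\langle \tau_\gamma : \gamma \in E \rangle$, and satisfies $\delta := M \cap \lambda \in E$. We defeat $\tau_\delta$ by making all moves of II in $M$.

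Since $\beta_n \in M$, she can choose $S_n$ and $\eta_n$ in $M$ so that $S_n$ decides $\dot f(\beta_n)$. The value is then below $\delta$. If $w(\lh(\eta_n)) < \lambda$, then $\suc_{S_n}(\eta_n) \subseteq M$, and any legal $\xi_n$ will do. Otherwise $w(\lh(\eta_n))$ is a regular cardinal above $\lambda$. Let $Z$ be the union of the sets played by $\tau_\gamma$ in response to her moves so far, taken over those $\gamma \in E$ for which these moves are legal. Then $Z_n \subseteq Z \in M$ and $|Z| < w(\lh(\eta_n))$, so she can choose $\xi_n \in M \setminus Z$. This is a contradiction.

Hence II has a winning strategy for club many $\delta$. Fix one, and let I enumerate $a$ by his moves $\beta_n$. We build a fusion scheme, attaching to each $\sigma$ a partial play by this strategy which ends with the move $(S_\sigma,\eta_\sigma)$ in round $\lh(\sigma)$. Let $\suc_\Sigma(\sigma)$ be the set of her responses to all legal next moves of I. It has size $w(\lh(\eta_\sigma))$, since otherwise it would itself be a legal move. For each $\xi$ in this set, continue the play with some move to which she responds with $\xi$. By Lemma \ref{fusion}, the fusion forces that $\dot f(\beta_n) < \delta$ for all $n$.
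\end{proof}

\begin{corollary}\label{ssp}
The poset $\p$ preserves stationary subsets of $\omega_1$, and forces that every regular uncountable cardinal of $V$ has uncountable cofinality.
\end{corollary}

\begin{proof}
Given a name for a club in $\omega_1$, let $\dot f(\beta)$ name its least element above $\beta$. Apply Lemma \ref{game} with $a = \delta$, where $\delta$ is a limit ordinal in a given stationary set. For the second statement, take $a = \omega$.
\end{proof}

\begin{thm}\label{approx}
The poset $\p$ has the weak $\lambda$-approximation property for every regular uncountable $\lambda$.
\end{thm}

\begin{proof}
Suppose that $S$ forces that $\dot f : \lambda \to On$ is not in $V$, but has all of its proper initial segments in $V$. Then any extension of $S$ has two further extensions which decide some value of $\dot f$ differently. Consequently, given $U_0, U_1 \le S$, there are $\beta < \lambda$, $U_0' \le U_0$, and $U_1' \le U_1$ such that $U_0'$ and $U_1'$ decide $\dot f(\beta)$ differently.

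Using this, build a fusion scheme with $S_\emptyset = S$ such that for each $\sigma$ of even length, $S_{\sigma \con 0}$ and $S_{\sigma \con 1}$ decide $\dot f(\beta_\sigma)$ differently for some $\beta_\sigma < \lambda$. Let $T$ be the fusion. In the extension, only countably many $\sigma$ satisfy $\eta_\sigma \lhd s$. So by Corollary \ref{ssp}, there are $T' \le T$, $\alpha < \lambda$, and $x \in V$ such that $T'$ forces the following: $\dot f \res \alpha = x$, and $\beta_\sigma < \alpha$ whenever $\sigma$ has even length and $\eta_\sigma \lhd \dot s$.

The condition $T'$ has a splitting node of even length. By Lemma \ref{fusion}, this node is $\eta_\sigma$ for some $\sigma$ of even length. Since $T'_{\eta_\sigma}$ forces $\eta_\sigma \lhd \dot s$, we have $\beta_\sigma < \alpha$. For both $i < 2$, the condition $T'_{\eta_\sigma \con i}$ extends $S_{\sigma \con i}$ and forces $\dot f(\beta_\sigma) = x(\beta_\sigma)$. This contradicts the choice of $\beta_\sigma$.
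\end{proof}

\begin{lemma}\label{escape}
For each countable set $c$, it is dense to force $\dot s(2n+1) \notin c$ for some $n$.
\end{lemma}

\begin{proof}
A splitting node of odd length has a successor outside $c$.
\end{proof}

The last lemma of this section will be needed only in Section 5.

\begin{lemma}\label{ugly}
For every $f \in \prod_n \kappa_n$, $\p$ forces that there is $g \in (\prod_n \kappa_n)^V$ such that $f(n) < \dot s(2n+1) \le g(n)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Build a fusion scheme below a given condition as follows. To define $S_{\sigma \con \xi}$, pick a splitting node $\zeta \unrhd \eta_\sigma \con \xi$ of $S_\sigma$ of odd length $2n+1$, and pick $\gamma \in \suc_{S_\sigma}(\zeta)$ above $f(n)$. Let $S_{\sigma \con \xi} := (S_\sigma)_{\zeta \con \gamma}$. In the fusion $T$, each such $\zeta$ has only one successor, and every branch of $T$ passes through infinitely many of these nodes.

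Let $g(n)$ be the supremum of the ordinals $\gamma$ such that $\suc_T(\zeta) = \{\gamma\}$ for some $\zeta \in T$ of length $2n+1$. There are fewer than $\kappa_n$ nodes of that length, so $g(n) < \kappa_n$. Then $T$ forces that $g$ is as required.
\end{proof}

\section{The main theorem}

Let $\p$ be the poset of Section 3, for any sequence of cardinals $\kappa_n$ with supremum $\aleph_\omega$. Fix a regular $\theta > \aleph_\omega$, and let $\dot{\mathbb C}$ be a $\p$-name for
$$
\add(\omega) * \coll(\omega_1,(2^{\theta^+})^V).
$$

Let $\lambda$ be regular and uncountable in $V$. Consider a function $\lambda \to On$ added by $\p * \dot{\mathbb C}$ whose proper initial segments are in $V$. It lies in $V^\p$ by Corollary \ref{ssp} and Theorem \ref{hamkins}, and therefore in $V$ by Theorem \ref{approx}. So Theorem \ref{seal} applies to $\p * \dot{\mathbb C}$ and the cardinal $\theta^+$. Let $\dot\q$ be the name it provides, and set
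$$
\R_\theta := \p * \dot{\mathbb C} * \dot\q.
$$
The last two factors are proper, so $\R_\theta$ preserves stationary subsets of $\omega_1$. The Main Theorem is now a consequence of the following.

\begin{proposition}\label{main}
If $\FA(\R_\theta)$ holds, then so does the conclusion of the Main Theorem for $\theta$.
\end{proposition}

\begin{proof}
Let $F : H(\theta)^{<\omega} \to H(\theta)$. By Theorems \ref{woodin} and \ref{seal}, there are a model $M$ in some large $H(\chi)$, containing $F$, $\theta$, and $\R_\theta$, and an $M$-generic filter $J$ on $\R_\theta$, such that $M \cap H(\theta^+)$ is indestructibly weakly guessing. Let $N := M \cap H(\theta)$. Then $N$ is closed under $F$. By Lemma \ref{proj}, it is indestructibly weakly guessing and has uniform cofinality $\omega_1$.

Let $u(n) \in N \cap \kappa_n$ be the interpretation of $\dot s(2n+1)$ by $J$. For any countable $c \in N$, the filter $J$ meets within $M$ the dense set given by Lemma \ref{escape}. Hence $\ran(u) \not\subseteq c$.
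\end{proof}

By Lemma \ref{proj}, it also follows that \textsf{wIGMP} holds whenever $\FA(\R_\theta)$ holds for all regular $\theta > \aleph_\omega$.

\section{Indexed squares}

In this section we force to control which weakly guessing models exist. Our poset is a variation of the forcing for adding an indexed square sequence; see \cite{cfm} and \cite{lh}. Forcing axioms will be preserved by a master condition argument of the kind used in \cite{larson}.

Let $\mu := \aleph_\omega$. When $n$ indexes $\omega_n$ it ranges over $2 \le n < \omega$. For a model $N$, let $\delta_N := \sup(N \cap \mu^+)$ and $\ch_N(n) := \sup(N \cap \omega_n)$. Suppose that we are given a set $\Phi_\delta \subseteq \prod_n \omega_n$ for each $\delta < \mu^+$ of cofinality $\omega_1$.

\begin{definition}
A condition in $\s = \s_\Phi$ has a \emph{top} $\gamma$, which is a limit ordinal below $\mu^+$. It assigns to each limit ordinal $\alpha \le \gamma$ a function $h_\alpha \in \prod_n \omega_n$ and sets $C^n_{\alpha,i}$, for $h_\alpha(n) \le i < \omega_n$, such that:
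\begin{enumerate}
\item $C^n_{\alpha,i}$ is club in $\alpha$;
\item if $\beta < \alpha$ is a limit point of $C^n_{\alpha,i}$, then $h_\beta(n) \le i$ and $C^n_{\beta,i} = C^n_{\alpha,i} \cap \beta$;
\item every limit ordinal $\beta < \alpha$ is a limit point of $C^n_{\alpha,i}$ for all large $i < \omega_n$;
\item if $\cf(\alpha) = \omega_1$, then $h_\alpha$ is constantly $0$ or belongs to $\Phi_\alpha$.
\end{enumerate}
The order is end-extension.
\end{definition}

\begin{lemma}\label{bound}
Let $D \subseteq \s$ be directed, and suppose that the tops of its members have a supremum $\delta < \mu^+$ which is not attained. Let $h \in \prod_n \omega_n$. Assume that whenever $\beta < \alpha$ are tops of members of $D$ and $h(n) \le i < \omega_n$, the ordinal $\beta$ is a limit point of $C^n_{\alpha,i}$. If $\cf(\delta) = \omega_1$, assume also that $h = 0$ or $h \in \Phi_\delta$. Then $D$ has a lower bound with top $\delta$ and $h_\delta = h$.
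\end{lemma}

\begin{proof}
For $i \ge h(n)$, let $C^n_{\delta,i}$ be the union of the sets $C^n_{\alpha,i}$ over all tops $\alpha$. These sets cohere by (2), and the requirements follow.
\end{proof}

In particular, $\s$ is $\omega_1$-closed, and a strictly descending $\omega$-sequence has lower bounds with $h_\delta$ as large as we like.

\begin{lemma}
The poset $\s$ is $\xi$-strategically closed for every $\xi < \mu^+$. It adds no $\mu$-sequences of ordinals, and every condition has extensions with arbitrarily large tops.
\end{lemma}

\begin{proof}
Player II arranges that each of her tops $\alpha$ has $h_\alpha = 0$, and that her earlier tops are limit points of every $C^n_{\alpha,i}$. At limit stages she uses Lemma \ref{bound} with $h = 0$.

Suppose that her last top was $\beta$, and that her opponent has played a condition with top $\gamma$. She responds with top $\alpha := \gamma + \omega$. If $C^n_{\gamma,i}$ is defined and has $\beta < \gamma$ as a limit point, she sets $C^n_{\alpha,i} := C^n_{\gamma,i} \cup [\gamma,\alpha)$. Otherwise she sets $C^n_{\alpha,i} := C^n_{\beta,i} \cup \{\beta\} \cup (\gamma,\alpha)$. On her first move she omits the references to $\beta$. This is a winning strategy under which the tops strictly increase, and the other assertions follow.
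\end{proof}

Let $\vec C$ denote the generic sequence, including the functions $h_\alpha$.

\begin{lemma}\label{control}
In $V^\s$, let $\theta > \mu^+$, and let $N$ be a weakly guessing model in $H(\theta)$ with $\vec C \in N$. Let $\delta := \delta_N$. Then $h_\delta \in \Phi_\delta$, and $\ch_N(n) \le h_\delta(n)$ for all $n$.
\end{lemma}

\begin{proof}
First, the set $\{ \beta < \mu^+ : h_\beta(n) > i \}$ is stationary for all $n$ and $i < \omega_n$. Indeed, given a name for a club, build a descending $\omega$-sequence of conditions, each forcing into the club an ordinal between the previous top and its own. Then take a lower bound whose top $\beta$ is the supremum of these tops, with $h_\beta(n) > i$.

Suppose that $h_\delta(n) \le i \in N \cap \omega_n$. By Lemma \ref{cof}, cofinally many limit points $\beta$ of $C^n_{\delta,i}$ are in $N$. For these, $C^n_{\delta,i} \cap \beta = C^n_{\beta,i} \in N$. Applying weak $\mu^+$-guessing to the characteristic function, we get $E \in N \cap P(\mu^+)$ with $E \cap \delta = C^n_{\delta,i}$. By elementarity, $E$ is club in $\mu^+$ and $h_\beta(n) \le i$ for all of its limit points $\beta$. This contradicts the first paragraph.

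So $N \cap \omega_n \subseteq h_\delta(n)$. In particular $h_\delta \ne 0$. Since $\cf(\delta) = \omega_1$, it follows that $h_\delta \in \Phi_\delta$.
\end{proof}

\begin{lemma}\label{pres}
Assume $\FA(\s * \dot\R)$. Suppose that for all large $\chi$ and club many models $N$ in $H(\chi)$, if there is an $N$-generic filter on $\s * \dot\R$, then $\cf(\delta_N) = \omega_1$ and $\ch_N \in \Phi_{\delta_N}$. Then $\s$ forces $\FA(\dot\R)$.
\end{lemma}

\begin{proof}
Let $(p,\dot r)$ be a condition, and let $\langle \dot D_\xi : \xi < \omega_1 \rangle$ be names for dense subsets of $\dot\R$. By Theorem \ref{woodin}, choose $N$ in the given club, containing these objects, and an $N$-generic filter $J$ containing $(p,\dot r)$.

The first coordinates of $J \cap N$ form a directed set whose tops are cofinal in $\delta_N$. By (3) and elementarity, Lemma \ref{bound} applies to this set with $h = \ch_N$. A lower bound forces that the second coordinates of $J \cap N$ generate a filter which contains $\dot r$ and meets every $\dot D_\xi$.
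\end{proof}

Our first application is modelled on Magidor's theorem that \textsf{MM} produces bad points in scales; see \cite{cm}.

\begin{thm}\label{nogmp}
Assume \textsf{MM}. There is a generic extension in which \textsf{wIGMP} holds, and for every $\theta \ge \aleph_{\omega+2}$ there is a club of models in $H(\theta)$ none of which is both weakly guessing and internally unbounded. In particular, \textsf{GMP} and \textsf{IGMP} fail there.
\end{thm}

\begin{proof}
By a theorem of Shelah \cite{pcf}, there are regular cardinals $\omega_2 \le \kappa_0 < \kappa_1 < \cdots$ with supremum $\mu$, and a sequence $\vec f = \langle f_\alpha : \alpha < \mu^+ \rangle$ which is increasing and cofinal in $\prod_n \kappa_n$ modulo finite. An ordinal $\delta < \mu^+$ of cofinality $\omega_1$ is \emph{good} if there are a cofinal $E \subseteq \delta$ and $m < \omega$ such that $\langle f_\alpha(n) : \alpha \in E \rangle$ is strictly increasing for all $n \ge m$.

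Let $\Phi_\delta$ be empty if $\delta$ is good, and all of $\prod_n \omega_n$ otherwise. Since $\s$ adds no $\mu$-sequences, $\vec f$ is still a scale in $V^\s$, with the same good points.

In $V^\s$, let $N$ be a weakly guessing model containing $\vec f$ and $\vec C$. By Lemma \ref{control}, $\delta_N$ is not good. Suppose that $N$ is internally unbounded. Choose an increasing sequence $\langle \alpha_i : i < \omega_1 \rangle$ cofinal in $N \cap \mu^+$ as follows. At stage $i$, cover $\{ \alpha_j : j < i \}$ by a countable $x \subseteq \mu^+$ in $N$. Pick $\alpha_i$ so that $f_{\alpha_i}(n) > \sup_{\alpha \in x} f_\alpha(n)$ for all $n$ from some $m_i$ onwards. Uncountably many $m_i$ are equal, so $\delta_N$ is good. This is a contradiction. By Corollary \ref{equiv}, \textsf{GMP} fails.

It remains to prove \textsf{wIGMP}. Fix $\theta > \mu$, and let $\dot\R$ name the poset $\R_\theta$ of $V^\s$, defined from the cardinals $\kappa_n$. By Section 4, it suffices to verify the hypotheses of Lemma \ref{pres}. The poset $\s * \dot\R$ preserves stationary subsets of $\omega_1$, so its forcing axiom holds.

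Let $N$ contain the relevant objects, let $J$ be $N$-generic, and let $\delta := \delta_N$. The poset adds an increasing $\omega_1$-sequence cofinal in $\mu^+$. Interpreting this sequence by $J$ shows that $\cf(\delta) = \omega_1$. Let $u(n)$ be the interpretation of $\dot s(2n+1)$. By Lemma \ref{ugly} and genericity, for every $\alpha \in N \cap \delta$ there is $\beta \in N \cap \delta$ such that
\begin{equation}\tag{$*$}
f_\alpha(n) < u(n) \le f_\beta(n) \quad \text{for infinitely many } n.
\end{equation}

Suppose that $E$ and $m$ witness that $\delta$ is good. For $n \ge m$, the set $\{ \alpha \in E : f_\alpha(n) < u(n) \}$ is an initial segment of $E$. Choose $\alpha_0 \in E$ above all of these segments which are bounded. Then for $n \ge m$, if $f_{\alpha_0}(n) < u(n)$, then $f_\gamma(n) < u(n)$ for every $\gamma \in E$. Now take $\alpha \in N \cap \delta$ above $\alpha_0$, take $\beta$ as in $(*)$, and take $\gamma \in E$ above $\beta$. Then $f_{\alpha_0}(n) < u(n) \le f_\gamma(n)$ for infinitely many $n$, which is impossible. So $\delta$ is not good, and $\ch_N \in \Phi_\delta$.
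\end{proof}

The second application goes in the opposite direction. It relies on standard arguments about characteristic functions of models, as in \cite{canonical}. Its hypothesis is consistent relative to a supercompact cardinal.

\begin{thm}\label{pfa}
Assume \textsf{PFA} and $2^{\aleph_\omega} = \aleph_{\omega+1}$. There is a generic extension satisfying \textsf{PFA} in which the conclusion of the Main Theorem fails for every $\theta \ge \aleph_{\omega+2}$. In fact, for club many models $N$ in $H(\theta)$, if $N$ is weakly guessing then $N \cap H(\aleph_{\omega+1})$ is internally unbounded.
\end{thm}

\begin{proof}
Fix a bijection $e : \mu^+ \to H(\mu^+)$, and let $\mathfrak A := (H(\mu^+),\in,e)$. Let $\Phi_\delta$ be the set of functions $\ch_K$, where $K \prec \mathfrak A$ is an internally unbounded model with $\delta_K = \delta$. For such $K$, the set $K \cap \delta$ contains its limit points of countable cofinality, because the closure of a countable set of ordinals is countable.

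Let $\dot\R_0$ be an $\s$-name for a proper poset, and let $\dot\R$ name $\dot\R_0 * \coll(\omega_1,(\mu^+)^V)$. Then $\s * \dot\R$ is proper. It forces that $H(\mu^+)^V$ is the union of an increasing $\omega_1$-sequence of sets which are countable in $V$. Interpreting this sequence by an $N$-generic filter shows that $N \cap H(\mu^+)$ is internally unbounded. So Lemma \ref{pres} applies, and $\s$ forces \textsf{PFA}.

In $V^\s$, let $N$ be a weakly guessing model containing $\mathfrak A$ and $\vec C$. Let $\delta := \delta_N$ and $N' := N \cap H(\mu^+)$. By Lemma \ref{control}, there is an internally unbounded $K \prec \mathfrak A$ with $\delta_K = \delta$ and $\ch_N \le \ch_K$ pointwise. Let $L := N' \cap K$. Then $L \prec \mathfrak A$, and $L \cap \delta$ is cofinal in $\delta$ by Lemma \ref{cof}. For $m \ge 2$, let $L_m \prec \mathfrak A$ be the union of the ranges of the functions in $L$ with domain $\omega_m$.

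The union of the sets $L_m$ includes $\delta$, and so it includes $e[\delta] \supseteq K$. Now $K$ is the union of an increasing $\omega_1$-sequence of its countable members. Uncountably many of them belong to a single $L_m$, and therefore $K \subseteq L_m$. For $n > m$, it follows that
$$
\sup(L \cap \omega_n) = \sup(L_m \cap \omega_n) \ge \ch_K(n) \ge \ch_N(n).
$$
So each $\xi \in N \cap \omega_n$ is the image of an element of $N \cap \omega_{n-1}$ under a function in $L$. By induction on $n$, $N \cap \mu \subseteq L_m$. Since $L$ is cofinal in $\delta$, the same reasoning gives $N \cap \delta \subseteq L_m$. Hence $N' \subseteq L_m$.

Let $a \subseteq N'$ be countable. Choose a countable set $b \subseteq L$ of functions on $\omega_m$ whose ranges cover $a$. Choose a countable $x \in K$ with $b \subseteq x$. Since $x \in L_m$, there is $y \in L$ of size at most $\omega_m$ with $x \subseteq y$. Let $z$ be the union of the ranges of the functions in $y$ with domain $\omega_m$. Then $a \subseteq z \in N'$ and $|z| \le \omega_m$. By Lemma \ref{small}, $a$ is contained in a countable member of $N'$.
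\end{proof}

\section{Weak guessing and the failure of SCH}

Our final goal is the following.

\begin{thm}\label{sch}
Relative to the existence of infinitely many supercompact cardinals, it is consistent that \textsf{wIGMP} holds and \textsf{SCH} fails.
\end{thm}

We use the diagonal Prikry forcing of Gitik and Sharon \cite{gs}, arranged as in Neeman's model \cite{neeman} for the tree property with the failure of \textsf{SCH}. In the extension we find a weakly guessing structure $Q$ of singular size $\kappa$. We also find a model $M$ of size $\omega_1$ which is weakly guessing below $\kappa$. The intersection $M \cap Q$ will be the desired model. The analysis of $Q$ draws on the narrow systems of Magidor and Shelah \cite{ms} and on Neeman's use of stems.

\begin{assumption}\label{assume}
The ground model $V$ satisfies:
\begin{enumerate}
\item \textsf{wIGMP};
\item $\kappa$ is supercompact, $\langle \nu_n : n < \omega \rangle$ is an increasing sequence of regular cardinals above $\kappa$ with supremum $\nu$, and $2^\kappa > \nu^+$;
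\item for every regular $\Lambda > \nu$ and every $n$, there is a proper ideal on $\Lambda$ which contains the bounded sets, is closed under unions of size $\nu_n$, and admits no $\kappa^+$ pairwise disjoint positive sets.
\end{enumerate}
\end{assumption}

To arrange this, first force \textsf{MM} \cite{fms}, keeping supercompact cardinals $\kappa < \nu_0 < \nu_1 < \cdots$. Make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing \cite{laver}, using an $\omega_2$-directed closed poset of size $\kappa$. Then force with $\add(\kappa,\nu^{++})$. This gives (2). Since $\omega_2$-directed closed forcing preserves \textsf{MM} \cite[Theorem 4.3]{larson}, we get (1) from Section 4.

For (3) we use an argument of Prikry. Before the last forcing, $\Lambda$ carries a uniform $\nu_{n+1}$-complete ultrafilter. The last forcing is $\kappa^+$-c.c., so the ideal generated by the dual of this ultrafilter is still $\nu_{n+1}$-complete. Suppose that $p$ forces the sets $\dot B_\xi \subseteq \Lambda$, for $\xi < \kappa^+$, to be pairwise disjoint. For each $\gamma < \Lambda$, the chain condition gives $\xi_\gamma < \kappa^+$ with $p \Vdash \gamma \notin \dot B_{\xi_\gamma}$. The map $\gamma \mapsto \xi_\gamma$ has a constant value $\xi$ on a set in the ultrafilter. So $p$ forces that $\dot B_\xi$ is not positive.

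\bigskip

We recall the Gitik--Sharon poset $\D$. Fix a normal fine measure $U_n$ on $P_\kappa(\nu_n)$ for each $n$. We consider only sets $x$ for which $x \cap \kappa$ is inaccessible, and write $x \sqsubset y$ if $x \subseteq y$ and $|x| < y \cap \kappa$. A \emph{stem} is a $\sqsubset$-increasing sequence $t = \langle x_0,\ldots,x_{k-1} \rangle$ with $x_i \in P_\kappa(\nu_i)$. A condition is a pair $(t,A)$, where $A = \langle A_i : i \ge k \rangle$ and $A_i \in U_i$. It is extended by lengthening the stem with points from the corresponding sets $A_i$, and by shrinking the remaining sets. An extension is \emph{direct} if the stem is unchanged. By Solovay's theorem $\nu_n^{<\kappa} = \nu_n$, so there are at most $\nu_k$ stems of length $k$.

Write $t \Vdash^* \varphi$ if some condition with stem $t$ forces $\varphi$. The following facts are standard; see \cite{gs} and \cite{neeman}.
\begin{enumerate}
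\item[(D1)] Fewer than $\kappa$ conditions with the same stem have a common direct extension. For all $t$ and $\varphi$, either $t \Vdash^* \varphi$ or $t \Vdash^* \neg\varphi$.
\item[(D2)] Given a condition $(t,A^t)$ for each stem $t$, there is $B \in \prod_i U_i$ such that $x \in A^t_i$ whenever $i \ge \lh(t)$, $x \in B_i$, and $y \sqsubset x$ for every entry $y$ of $t$.
\item[(D3)] The poset $\D$ is $\nu^+$-c.c.\ and adds no bounded subsets of $\kappa$. A generic filter $H$ determines a sequence $\langle x_n : n < \omega \rangle$ with union $\nu$. We have $(t,A) \in H$ iff $t$ is an initial segment of this sequence and $x_i \in A_i$ for all $i \ge \lh(t)$.
\item[(D4)] For every dense open $D$ and every condition $p$, there are a direct extension $p'$ of $p$ and $l < \omega$ such that all extensions of $p'$ with stem of length at least $l$ are in $D$.
\end{enumerate}
To see (D4), call a stem \emph{good} if some condition with that stem has the property required of $p'$. By countable completeness and (D2), if $t \con x$ is good for almost all $x$, then $t$ is good. So if the stem of $p$ were not good, (D2) would give an extension of $p$ below which no stem is good. But the stem of any member of $D$ is good.

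Let $W := V[H]$, $t_k := \langle x_0,\ldots,x_{k-1} \rangle$, and $\eta_k := x_k \cap \kappa$. In $W$, $\kappa = \sup_k \eta_k$ is a strong limit cardinal and its successor is $(\nu^+)^V$. Hence \textsf{SCH} fails at $\kappa$. Every regular cardinal of $W$ is either below $\kappa$ or above $\nu$.

\begin{proposition}\label{large}
In $W$, let $\theta > (2^\nu)^V$ and $F : H(\theta)^{<\omega} \to H(\theta)$. Then there is a weakly guessing $Q \prec H(\theta)$, closed under $F$, such that $\kappa \subseteq Q$, $|Q| = \kappa$, and $\omega < \cf(\sup(Q \cap \lambda)) < \kappa$ for all regular uncountable $\lambda \in Q$.
\end{proposition}

\begin{proof}
We argue by density. Work in $V$, and let $p$ be a condition and $\dot F$ a name for $F$. Fix $\chi$ much larger than $\theta$. By Magidor's characterization of supercompactness \cite{magidor}, there are a regular $\bar\chi < \kappa$ and an elementary embedding $j : H(\bar\chi) \to H(\chi)$ whose range $X$ contains $p$, $\dot F$, $\theta$, $\D$, $\langle \nu_n : n < \omega \rangle$, and $\langle U_n : n < \omega \rangle$. Note that $|X| < \kappa$, and that $X$ is closed under $\omega$-sequences in $V$.

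Let $q$ be the direct extension of $p$ obtained by intersecting its measure one sets with those of all $B \in X \cap \prod_i U_i$. Assume that $q \in H$. For $k$ greater than the length of the stem of $p$, let
$$
X_k := \{ f(t_k,a) : f \in X, \ a \in (x_{k-1})^{<\omega}, \ (t_k,a) \in \dom(f) \}.
$$
The sets $X_k$ form an increasing chain of elementary substructures of $H(\chi)^V$. Each of them is in $V$ and has size less than $\kappa$. By (D3), their union is
$$
Y := \{ f(\xi) : f \in X, \ \xi \in \nu \cap \dom(f) \},
$$
which is also in $V$. Since $\nu \subseteq Y$, we have $P_\kappa(\nu_n)^V \subseteq Y$ for all $n$. The chain condition gives $Y[H] \cap V = Y$. Also $Y[H] \prec H(\chi)^W$.

Let $Q := Y[H] \cap H(\theta)^W$. Then $Q \prec H(\theta)^W$, $Q$ is closed under $F$, and $\kappa \subseteq Q$ and $|Q| = \kappa$ in $W$.

\bigskip

\noindent \emph{Claim 1}: A $\Delta_0$ statement $\varphi$ about names in $X_k$ holds in $W$ iff $t_k \Vdash^* \varphi$.

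\bigskip

Write the tuple of names as $f(t_k,a)$, where $f \in X$. For each stem $t$ of length $k$, use (D1) to find $(t,A^t)$ which decides $\varphi(f(t,b))$ for all finite sequences $b$ from the last entry of $t$. By elementarity, we may take these conditions and the sequence $B$ of (D2) to be given by members of $X$. Since $q \in H$, we have $x_i \in B_i$ for all $i \ge k$. So $(t_k,A^{t_k}) \in H$ by (D2) and (D3), which proves the claim.

\bigskip

Fix $\lambda \in Q$ which is regular and uncountable in $W$. Let $\delta := \sup(Q \cap \lambda) = \sup(Y \cap \lambda)$ and $\rho := \cf^W(\delta)$.

\bigskip

\noindent \emph{Claim 2}: $\omega < \rho < \kappa$.

\bigskip

If $\lambda < \kappa$, then $\rho = \delta = \lambda$. Suppose that $\lambda > \nu$. The ordinals $\sup(\ran(f) \cap \lambda)$, for $f \in X$ with domain $\nu$, lie in $Y \cap \lambda$ and are cofinal in $\delta$. So $\rho \le |X| < \kappa$. Any $\omega$-sequence of such functions in $W$ belongs to $V$ by (D3), and hence to $X$. So their ranges are covered by the range of a single such function. Therefore $\rho > \omega$.

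\bigskip

Let $g : \delta \to On$ be a function in $W$ with cofinally many initial segments in $Q$. We must extend $g$ to a function in $Q$ with domain $\lambda$. Since $\rho > \omega$, there is $m$ with $\lambda \in X_m$ for which we can find:
\begin{itemize}
\item an increasing sequence $\langle \alpha_i : i < \rho \rangle$ of ordinals in $X_m$ which is cofinal in $\delta$;
\item names $\tau_i \in X_m \cap H(\theta)$ with $\tau_i^H = g \res \alpha_i$.
\end{itemize}
By (D3), these sequences are in $V$. From now on, \emph{name} means a $\D$-name in $H(\theta)^V$. By the definition of $X_m$, we can choose in $V$, for each $i$, a set of names $E_i \in X$ such that $\tau_i \in E_i$ and $|E_i| \le \nu_m$.

\bigskip

\noindent \emph{Claim 3}: There are $n \ge m$, a regular $\Lambda > \nu$, and a sequence $\langle Z_\beta : \beta < \Lambda \rangle \in X$ of sets of names, each of size at most $\nu_n$, with the following property. For every $i < \rho$ and all sufficiently large $\beta \in X \cap \Lambda$, there is $i' \ge i$ with $\tau_{i'} \in Z_\beta$.

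\bigskip

It is enough to find a set of names $Z \in X$ of size less than $\nu$ which contains $\tau_i$ for cofinally many $i$, since then a constant sequence of length $\nu^+$ works. If $\rho > |X \cap H(\theta)|$, then some $E_i$ is such a set.

Otherwise $\rho < \bar\chi$, and $\langle j^{-1}(E_i) : i < \rho \rangle$ belongs to $H(\bar\chi)$. Let $\langle Z_\beta : \beta < j(\rho) \rangle$ be its image under $j$. Then $j(\rho)$ is regular, each $Z_\beta$ has size at most $\nu_m$, and $Z_{j(i)} = E_i$. If $j(\rho) < \nu$, let $Z$ be the union of this sequence. If $j(\rho) > \nu$, the sequence itself works, because $X \cap j(\rho) = j[\rho]$. This proves the claim.

\bigskip

Fix $\langle I_k : k < \omega \rangle \in X$ such that $I_k$ is an ideal on $\Lambda$ as in Assumption \ref{assume}(3) for $\nu_k$. Let $\tau \unlhd \sigma$ abbreviate the statement that $\tau$ and $\sigma$ are sequences of ordinals and $\tau$ is an initial segment of $\sigma$. For a stem $t$ of length $k \ge n$ and a name $\tau$, define
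$$
B(t,\tau) := \{ \beta < \Lambda : \exists \sigma \in Z_\beta \ (t \Vdash^* \tau \unlhd \sigma) \}.
$$
Identify names $\tau$ and $\tau'$ when $t \Vdash^* \tau = \tau'$. We define a tree $T_t$ in $V$. For $\alpha < \lambda$, its level $\alpha$ consists of the classes $[\tau]$ such that $t \Vdash^* \dom(\tau) = \alpha$ and $B(t,\tau) \notin I_k$. The order is given by $t \Vdash^* \tau \unlhd \tau'$. Restricting a name shows that each node has exactly one predecessor on each lower level. The function $t \mapsto T_t$ belongs to $X_m$.

\bigskip

\noindent \emph{Claim 4}: Every level of $T_t$ has size at most $\nu_n$. For $k \ge n$, the classes $[\tau_i]$ form a chain in $T_{t_k}$, with $[\tau_i]$ on level $\alpha_i$.

\bigskip

Enumerate each $Z_\beta$ as $\{ \sigma_{\beta,\zeta} : \zeta < \nu_n \}$. For every node $[\tau]$ there is $\zeta$ such that $\{ \beta : t \Vdash^* \tau \unlhd \sigma_{\beta,\zeta} \}$ is positive. For fixed $\zeta$, distinct nodes on the same level give disjoint sets. So a level has at most $\kappa \cdot \nu_n$ nodes.

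For the second statement, by Claim 1 we need only show that $B(t_k,\tau_i) \notin I_k$. Let $B^*$ be the union of those sets $B(t,\tau)$ which lie in $I_k$, where $t$ is a stem of length $k$ and $\tau \in E_i$. Then $B^* \in X \cap I_k$. By elementarity, there are arbitrarily large $\beta \in X \cap \Lambda$ outside $B^*$. By Claims 1 and 3, a large enough such $\beta$ belongs to $B(t_k,\tau_i)$. So $B(t_k,\tau_i) \not\subseteq B^*$, and the claim follows.

\bigskip

Suppose first that $\lambda < \kappa$. Then $T_{t_n}$ has size at most $\nu_n$. Choose $\langle \sigma_\xi : \xi < \nu_n \rangle \in X_n$ representing all of its nodes. For each $i$ there is $\xi_i \in X_n$ with $t_n \Vdash^* \tau_i = \sigma_{\xi_i}$, and then $\tau_i^H = \sigma_{\xi_i}^H$ by Claim 1. The set $\{ \xi_i : i < \rho \}$ belongs to $P_\kappa(\nu_n)^V \subseteq Y$. Hence $g = \bigcup_i \sigma_{\xi_i}^H$ is in $Q$.

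Suppose now that $\lambda > \nu$. Let $T_t'$ consist of the nodes of $T_t$ which have extensions on all higher levels below $\lambda$. There are only $\nu$ stems, and levels are small. So there is $h : \lambda \to \lambda$ in $X_m$ such that for all $t$, a node of $T_t$ on level $\alpha$ is in $T_t'$ as soon as it has an extension on level $h(\alpha) > \alpha$. It follows that every node of $T_t'$ has extensions in $T_t'$ on all higher levels. Also $[\tau_i] \in T_{t_k}'$ for all $i < \rho$ and $k \ge n$, because $h(\alpha_i) < \delta$.

By an argument of Kurepa, each $T_t'$ stops branching below $\lambda$. For otherwise there is an increasing sequence $\langle \gamma_\xi : \xi \le \nu_n^+ \rangle$ below $\lambda$ such that, for each $\xi < \nu_n^+$, some node of $T'_t$ on level $\gamma_\xi$ has two extensions in $T'_t$ on level $\gamma_{\xi+1}$. Extending them further gives $\nu_n^+$ distinct pairs of nodes on level $\gamma_{\nu_n^+}$, contrary to Claim 4.

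So there is $\alpha^* \in X_m \cap \lambda$ such that in every $T_t'$, each node on a level at least $\alpha^*$ has exactly one extension on each higher level. Fix $i^*$ with $\alpha_{i^*} \ge \alpha^*$. There is a function $b \in X_m$ such that whenever $[\tau_{i^*}]$ is a node of $T'_t$ on level $\alpha_{i^*}$, and $\alpha < \lambda$, the name $b(t,\alpha)$ represents the unique node of $T_t'$ on level $\alpha$ comparable with $[\tau_{i^*}]$.

In $W$, define $g^* : \lambda \to \theta$ as follows. Let $g^*(\xi)$ be the eventual value of the sequence
$$
\langle b(t_k,\xi+1)^H(\xi) : n \le k < \omega \rangle
$$
if this value exists and is an ordinal below $\theta$. Let $g^*(\xi) := 0$ otherwise. Then $g^* \in Q$.

Consider $\xi \in Y \cap \lambda$, and choose $i \ge i^*$ with $\alpha_i > \xi$. For all $k \ge n$, we have $t_k \Vdash^* b(t_k,\xi+1) \unlhd \tau_i$. For all large $k$, $\xi \in X_k$, and then Claim 1 gives $b(t_k,\xi+1)^H = g \res (\xi+1)$. Thus $g^*(\xi) = g(\xi)$. For each $i$, the functions $g^* \res \alpha_i$ and $g \res \alpha_i$ therefore belong to $Q$ and agree on $Q \cap \alpha_i$. By elementarity they are equal. So $g^*$ extends $g$.
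\end{proof}

For an inaccessible $\eta < \kappa$, let $\mathcal S_\eta$ be the set of indestructibly weakly guessing models in $H(\eta) = V_\eta$, as computed in $V$.

\begin{proposition}\label{tower}
In $W$, for every $\chi > \kappa$ and $z \in H(\chi)$, there is a model $M$ in $H(\chi)$ such that $z \in M$ and $M \cap V_{\eta_k} \in \mathcal S_{\eta_k}$ for all $k$.
\end{proposition}

\begin{proof}
Fix $G : V_\kappa^{<\omega} \to V_\kappa$ coding Skolem functions, so that if $\omega \subseteq M_0 \subseteq V_\kappa$ and $M_0$ is closed under $G$, then the Skolem hull of $M_0 \cup \{z\}$ in $H(\chi)$ meets $V_\kappa$ in $M_0$.

Let $\mathcal T$ consist of the pairs $(k,K)$ such that $K \subseteq V_{\eta_k}$ and, for each $l \le k$, the set $K \cap V_{\eta_l}$ belongs to $\mathcal S_{\eta_l}$ and is closed under the partial function $G \cap V_{\eta_l}$. This is a tree, in which the predecessor of $(k+1,K)$ is $(k,K \cap V_{\eta_k})$. The union of the sets along an infinite branch is closed under $G$, and its hull is as required.

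Suppose that $p_0$ forces that there is no infinite branch. Let $\dot r$ name a rank function, which strictly decreases as we go up the tree. In $V$, use \textsf{wIGMP} to find an indestructibly weakly guessing model $N$ containing $\D$, $p_0$, $\dot G$, and $\dot r$. We define a descending sequence $\langle p_k : k < \omega \rangle$ of conditions in $N$.

Given $p_k$, first extend it within $N$ to a condition $p$ which decides the value $\eta$ of $\eta_k$ and decides $\dot G \cap V_\eta$. Both values are in $N$. Let $K_k := N \cap V_\eta$. By Lemma \ref{proj} and the earlier steps, $p$ forces that $(k,K_k) \in \dot{\mathcal T}$.

For each $K \in \mathcal S_\eta$, let $D_K$ be the dense open set of conditions which either force $(k,K) \notin \dot{\mathcal T}$ or decide $\dot r(k,K)$. There are fewer than $\kappa$ such sets. By (D1) and (D4), $p$ has a direct extension $p'$ such that for each $K$, all extensions of $p'$ with long enough stems lie in $D_K$. By elementarity we may take $p' \in N$. Let $p_{k+1} \in N$ be an extension of $p'$ whose stem is long enough for $K_k$. Then $p_{k+1}$ decides $\dot r(k,K_k)$.

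The values decided in this way form an infinite decreasing sequence of ordinals, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sch}]
We show that $W$ satisfies \textsf{wIGMP}. By Lemma \ref{proj}, it suffices to consider large $\theta$. Given $F : H(\theta)^{<\omega} \to H(\theta)$, let $Q$ be as in Proposition \ref{large}, and fix a bijection $e : \kappa \to Q$. Let $M$ be as in Proposition \ref{tower}, for a large $\chi$, with $F$, $Q$, $e$, and $\langle \eta_k : k < \omega \rangle$ in $M$. Then $N := M \cap Q$ is a model in $H(\theta)$ which is closed under $F$.

Let $\lambda \in N$ be regular and uncountable in $W$, and let $W'$ be an $\omega_1$-preserving generic extension of $W$. Suppose that $f : \sup(N \cap \lambda) \to On$ is in $W'$ and has cofinally many initial segments in $N$. Let $\rho := \cf^W(\sup(Q \cap \lambda))$, and let $c : \rho \to Q \cap \lambda$ be an increasing cofinal function in $M$. Then $c[M \cap \rho]$ is cofinal in $N \cap \lambda$, and $f \res c(i) \in N$ for all $i \in M \cap \rho$.

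Since $\omega < \rho < \kappa$, Lemma \ref{cof} shows that $\sup(M \cap \rho)$ has cofinality $\omega_1$. So there is $k$ such that $\rho < \eta_k$ and $f \res c(i) \in e[\eta_k]$ for cofinally many $i \in M \cap \rho$. Let $T$ be the set of restrictions $y \res c(i)$, where $i < \rho$ and $y \in e[\eta_k]$ is a sequence of ordinals of length at least $c(i)$. Then $T \in M$, $T \subseteq Q$, and there is an injection $\pi : T \to \eta_k$ in $M$.

For $l < \sup(M \cap \rho)$, define $h(l) := \pi(f \res c(l))$. For $i \in M \cap \rho$, the function $h \res i$ is definable from $f \res c(i)$, $c$, and $\pi$. So it belongs to $K := M \cap V_{\eta_{k+1}}$. Now $K \in \mathcal S_{\eta_{k+1}}$, and $W'$ is an $\omega_1$-preserving generic extension of $V$. Hence $h$ extends to some $h^* \in K$ with domain $\rho$.

By the elementarity of $M$, the sequence $\langle \pi^{-1}(h^*(l)) : l < \rho \rangle$ is a chain of members of $T$ whose $l$th term has domain $c(l)$. Its union $g \in M$ is a function on $\sup(Q \cap \lambda)$ with cofinally many initial segments in $Q$, and $g$ extends $f$. Since $Q$ is weakly guessing in $W$, the function $g$ extends to some $g^* \in Q$ with domain $\lambda$. By elementarity we can find such a $g^*$ in $M$. Then $g^* \in N$ and $g^*$ extends $f$.

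Thus $N$ is indestructibly weakly guessing. As noted above, \textsf{SCH} fails in $W$.
\end{proof}

\bigskip

Two questions are left open by these results.
\begin{enumerate}
\item In Theorem \ref{sch}, \textsf{SCH} fails at a former supercompact cardinal. Is \textsf{wGMP} consistent with the failure of \textsf{SCH} at $\aleph_\omega$?
\item Theorem \ref{pfa} concerns $\theta \ge \aleph_{\omega+2}$. Does \textsf{PFA} imply the conclusion of the Main Theorem in the single remaining case $\theta = \aleph_{\omega+1}$?
\end{enumerate}

\end{document}
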